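\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\title{Two local covering moves in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in each degree $d\geq 3$, two local moves relate any two colored links describing the same oriented 3-manifold, without stabilization. In degree 3, where the known complete set of moves was not local, they are the Montesinos move C and a new move on six strands. Braid moves on five strands do not suffice. The proof determines the kernel of the lifting homomorphism for simple covers of the disk, and also gives a plat version of the theorem of Bobtcheva and Piergallini for $d\geq 4$. Lastly, we prove that the symmetric square of a surface of genus at least 3 is not a simple 4-fold cover of $S^4$ branched over an embedded surface. Hence the fifth sheet in the theorem of Iori and Piergallini is necessary.
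\end{abstract}

\section{Introduction}

A \emph{colored link} of degree $d$ is a link in $S^3$ with a representation of its group in $S_d$ that sends meridians to transpositions. It determines a simple $d$-fold branched cover of $S^3$. By work of Hilden \cite{Hil74}, Hirsch \cite{Hir74} and Montesinos \cite{Mon74}, all closed oriented 3-manifolds arise in this way, already for $d=3$. Montesinos asked for a set of \emph{covering moves} relating any two colored links with the same cover. The most useful moves are \emph{local}: they replace one colored tangle by another, whatever the rest of the link looks like.

We consider three local moves. Each exchanges two braids, written in the Artin generators $x_0,x_1,\dots$, and $i,j,k,l$ are distinct.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c}
Move & Colors at the top & Replacement\\ \hline
C & $(i\,j),(j\,k)$ & $x_0^3\ \longleftrightarrow\ 1$\\
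N & $(i\,j),(k\,l)$ & $x_0^2\ \longleftrightarrow\ 1$\\
W & $(i\,j),(j\,k),(j\,k),(j\,k),(j\,k),(j\,k)$ & $(x_0x_1x_2x_3x_4)^{18}\ \longleftrightarrow\ (x_1x_2x_3x_4)^{10}$
\end{tabular}
\end{center}
Moves C and N are those of Montesinos. Move W trades three full twists on six strands for two full twists on the five strands of equal color.

Montesinos \cite{Mon85} showed that C alone does not suffice in degree 3. Piergallini completed it with non-local moves \cite{Pie91}, and proved that C and N suffice once a fourth sheet is added \cite{Pie95}. Apostolakis \cite{Apo03} obtained the analogous results in degree 4. Bobtcheva and Piergallini \cite{BP04} then showed by 4-dimensional methods that C and N suffice in every degree $d\geq4$. Recently Mukherjea \cite[Theorem 1.1]{Muk25} gave a complete set of moves on plats in each fixed degree $d\geq 3$. It consists of C, N and non-local moves II$_i$, III$_{i,j}$, IV, whose number grows with $d$. For $d=3$ it agrees with Piergallini's set, and to our knowledge no finite complete set of local moves was known in that degree.

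We remove all of the non-local moves. Call C and W the \emph{basic moves} if $d=3$, and call C and N the basic moves if $d\geq4$.

\begin{theorem}\label{thm:links}
Let $d\geq3$. Two colored links $L_1,L_2\subset S^3$ of degree $d$ with connected covers describe the same oriented 3-manifold if and only if they are related by colored isotopy and the two basic moves. In that case they are isotopic to the plat closures of two colored braids that are related by braid isotopy and the basic moves alone.
\end{theorem}

For $d\geq4$ the first sentence is the theorem of \cite{BP04}. The case $d=3$ is new, as is the statement about plats.

The main step is a result on surfaces. A simple branched cover $p:\Sigma\to D$ of the disk has a lifting homomorphism $\lambda$ from the group of liftable braids to $\MCG(\Sigma)$, the mapping class group relative to the boundary.

\begin{theorem}\label{thm:braids}
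Let $p:\Sigma\to D$ be a connected simple branched cover of degree $d\geq3$. Then $\lambda$ is onto. Suppose also that $\Sigma$ is not a three-holed torus if $d=3$. Then a liftable braid lies in $\ker\lambda$ if and only if it can be made trivial by braid isotopy and the basic moves.
\end{theorem}

Surjectivity for connected $\partial\Sigma$ goes back to Hilden and to Montesinos and Morton \cite{MM91}. For covers of the sphere, normal generators of the kernel were found in \cite{BW85,Apo03,Muk25}, and these include non-local elements. When $b_1(\Sigma)\leq d$, Theorem \ref{thm:braids} follows from a theorem of Bianchi \cite{Bia23}, which starts our induction. The excluded case is not needed for Theorem \ref{thm:links}.

Move W is as small as possible. A \emph{local covering move} is a pair of colored tangles in $B^3$, possibly with closed components, that have the same colored boundary and whose covers are homeomorphic relative to the boundary. Its \emph{rank} is the first Betti number of these covers. Thus C has rank 0 and W has rank 4.

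\begin{theorem}\label{thm:sharp}
There are two colored links of degree 3 with cover $\#^4\,S^1\times S^2$ that are not related by colored isotopy and local covering moves of rank at most 3. In particular, the local covering moves between braids on at most five strands do not form a complete set in degree 3.
\end{theorem}

Covering moves were developed with 4-manifolds in view. Piergallini \cite{Pie95} proved that every closed oriented smooth 4-manifold is a simple 4-fold cover of $S^4$ branched over an immersed surface, whose double points come from move N. Iori and Piergallini \cite{IP02} removed the double points by adding a fifth sheet, and asked whether that sheet is needed. This is also the main motivating question of \cite{Muk25}. We show that it is needed. Let $c^-(X)$ be the largest dimension of a negative definite subspace of the image of the cup product $\Lambda^2H^1(X;\R)\to H^2(X;\R)$.

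\begin{theorem}\label{thm:nodes}
Let $X$ be a closed, connected, oriented 4-manifold with no 2-torsion in $H_1(X;\mathbb Z)$. If $X$ is a simple 4-fold cover of $S^4$ branched over a smoothly immersed surface with $\nu$ transverse double points, then
\[ \nu\ \geq\ 2\big(c^-(X)-b_2^+(X)\big). \]
\end{theorem}

\begin{corollary}\label{cor:sym}
For the symmetric square $X=\Sym^2\Sigma_g$ of a closed surface of genus $g$, we have $\nu\geq 2g-4$. So for $g\geq3$ it is not a simple 4-fold cover of $S^4$ branched over a smoothly embedded surface, orientable or not.
\end{corollary}

It follows that in degree 4, C and N cannot be replaced by moves that are realized by embedded cobordisms with product covers (see Section \ref{pf:nodes}). We make no claim about non-simple covers.

\subsubsection*{Organization}
Section \ref{bg} collects background on braids, colorings and arc systems. Section \ref{pf:outline} describes the strategy. Theorems \ref{thm:links} and \ref{thm:braids} are proved in Section \ref{pf:main}, Theorem \ref{thm:sharp} in Section \ref{pf:sharp}, and Theorem \ref{thm:nodes} and Corollary \ref{cor:sym} in Section \ref{pf:nodes}.

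\section{Preliminaries}\label{bg}

\subsection{Braids and Hurwitz systems}

Regard $B_n$ as the mapping class group of a disk $D$ with $n$ branch points, and fix $A\in\partial D$. A \emph{Hurwitz arc} is an embedded arc from $A$ to a branch point that avoids the other branch points. A \emph{Hurwitz system} consists of $n$ such arcs $\alpha_0,\dots,\alpha_{n-1}$ that meet only at $A$, numbered from left to right there.

Any two Hurwitz systems are joined by a sequence of elementary changes, given by Artin generators, each of which keeps $n-1$ of the arcs. Cutting $D$ along a Hurwitz arc $\alpha$ gives a disk $D_\alpha$ with $n-1$ branch points. We put its base point just after $\alpha$. The stabilizer of $\alpha$ in $B_n$ is the braid group of $D_\alpha$.

\subsection{Monodromy and coloring}

Let $p:\Sigma\to D$ be a simple $d$-fold branched cover, and let $*_1,\dots,*_d$ be the lifts of $A$. Exactly one component $\tilde\alpha$ of the preimage of a Hurwitz arc $\alpha$ contains a ramification point. It joins some $*_i$ to some $*_j$, and $(i\,j)$ is the \emph{color} of $\alpha$. The colors of a Hurwitz system determine $p$. We call a sequence of colors \emph{connected} if it generates $S_d$, that is, if $\Sigma$ is connected. We use the following classical result of Clebsch and Hurwitz.

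\begin{proposition}[see \cite{Klu88}]\label{prop:hurwitz}
Let $\mu\in S_d$ have $r$ cycles, and let $n=2g+r+d-2$ with $g\geq0$. The connected sequences of $n$ transpositions with product $\mu$ form a single nonempty orbit of $B_n$.
\end{proposition}

A \emph{marked surface} is a compact, connected, oriented surface with points $*_1,\dots,*_d$ on its boundary, at least one on each boundary circle. It is determined by its genus and the cyclic arrangement of these points. By Proposition \ref{prop:hurwitz}, every marked surface is the cover given by a connected sequence, which is unique up to the action of $B_n$.

\subsection{Liftability and the lifting homomorphism}

The \emph{liftable subgroup} $L^p<B_n$ is the stabilizer of the sequence of colors. Each of its elements has a unique lift fixing $\partial\Sigma$, and this defines $\lambda:L^p\to\MCG(\Sigma)$. Let $K=\ker\lambda$. Let $K_0$ be the normal subgroup of $L^p$ consisting of the braids that can be made trivial by braid isotopy and basic moves.

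The two sides of each move have isotopic lifts. For C and N the relevant cover is a union of disks. For W it is a genus 2 surface with one boundary circle, which covers $\partial D$ three times, so three full twists lift to the boundary twist. A circle around the five points of equal color lifts to a trivial circle and a boundary-parallel circle covering it twice. So two full twists on these points also lift to the boundary twist. Hence all three moves are covering moves, and $K_0\subset K$.

\subsection{Ordered arc systems}\label{bg:arcs}

An \emph{arc system} in a marked surface is a collection of arcs with disjoint interiors, each joining two different marked points. It is \emph{nonseparating} if its complement is connected. Equivalently, its arcs are linearly independent in $H_1(\Sigma,\partial\Sigma;\F_2)$.

At each marked point the arcs are linearly ordered from left to right, and cutting along them splits the point into \emph{corners}. The boundary of the cut surface is traced by the following rule. On reaching a marked point along $\partial\Sigma$, leave along the first arc. On reaching it along an arc, leave along the next arc. If there is no such arc, leave along $\partial\Sigma$, from the last corner.

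A system is \emph{ordered} if it can be numbered so that the arcs occur in increasing order at every marked point. The lift of a Hurwitz system is ordered, and $D_\alpha$ is covered by $\Sigma$ cut along $\tilde\alpha$, marked at the last corners. This description of covers by arcs also appears in \cite{CHS23,LV25}.

\begin{lemma}\label{lem:realize}
If $\gamma_0,\dots,\gamma_{k-1}$ is an ordered nonseparating system in $\Sigma$, there are $\varphi\in\MCG(\Sigma)$ and a Hurwitz system with $\varphi(\gamma_i)=\tilde\alpha_i$ for $i<k$.
\end{lemma}

\begin{proof}
Along the boundary of the cut surface, the indices of the arcs increase until a last corner is reached. So the last corners make it a marked surface, and it is the cover given by some connected sequence. Now reglue $\gamma_{k-1},\dots,\gamma_0$ in turn. Regluing an arc from $*_i$ to $*_j$ identifies the boundary intervals just before these two points. Adding a branch point colored $(i\,j)$ on the left has the same effect. Thus $\Sigma$ is a cover in which the $\gamma_i$ are the first $k$ lifted arcs, and Proposition \ref{prop:hurwitz} finishes the proof.
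\end{proof}

\begin{proposition}[Harer \cite{Har85}; see {\cite[Theorem 4.8]{Wah13}}]\label{prop:harer}
Let $F$ be a compact, connected, oriented surface of genus $g$. Let $\Delta_0,\Delta_1\subset\partial F$ be disjoint nonempty finite sets that together meet $r'$ boundary circles. The simplicial complex of isotopy classes of nonseparating systems of arcs from $\Delta_0$ to $\Delta_1$ is $(2g+r'-3)$-connected.
\end{proposition}

If every boundary circle is met, the complex is $(b_1(F)-2)$-connected. As usual, $(-1)$-connected means nonempty.

\subsection{Conventions}

\begin{itemize}
\item Covers of $D$ are simple and connected, of degree $d\geq3$, with $n$ branch points.
\item The surface $\Sigma$ has genus $g$ and $r$ boundary circles. We write $m=b_1(\Sigma)=2g+r-1=n-d+1$. Cutting along a nonseparating arc lowers $m$ by one.
\item Arcs are taken up to isotopy. We identify the mapping class group of a cut surface with the stabilizer of the arcs in $\MCG(\Sigma)$.
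\end{itemize}

\section{Proofs}

\subsection{Outline}\label{pf:outline}

As in \cite{Pie91,Apo03,Muk25}, we compare the Heegaard splittings induced by two plats. The difference is that we work over a disk, where the kernel is generated by local moves. The extra kernel that appears over the sphere is absorbed at the ends of the plat.
\begin{enumerate}
\item Prove Theorem \ref{thm:braids} for small $m$ by Riemann--Roch. Move W appears in genus 2, as a loop around the Weierstrass divisor (Section \ref{pf:base}).
\item Show that a complex of ordered arcs is simply connected for $m\geq5$ (Section \ref{pf:complex}).
\item Compare it with a complex of Hurwitz arcs, and prove Theorem \ref{thm:braids} by induction on $m$ (Sections \ref{pf:onto} and \ref{pf:kernel}).
\item Realize the handlebody group by symmetries of a trivial tangle (Section \ref{pf:handle}).
\item Deduce Theorem \ref{thm:links} from the Reidemeister--Singer theorem (Section \ref{pf:heegaard}).
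\end{enumerate}

\subsection{Proof of Theorems \ref{thm:links} and \ref{thm:braids}}\label{pf:main}

\subsubsection{Covers with few branch points}\label{pf:base}

Let the boundary circles of $\Sigma$ have degrees $d_1,\dots,d_r$, and choose one marked point on each. Let $\cM$ be the moduli space of closed Riemann surfaces $Z$ of genus $g$ with points $Q_1,\dots,Q_r$ and nonzero tangent vectors $v_i$ at $Q_i$. Its fundamental group is $\MCG(\Sigma)$.

Let $\cH$ be the space of such data together with a meromorphic function $f$, whose only poles are the $Q_i$ and which has leading term $z_i^{-d_i}$ in a coordinate with $dz_i(v_i)=1$. The vectors $v_i$ label the sheets of $f$ over a large positive number. Let $\cH^\circ\subset\cH$ be the set where $f$ has $n$ distinct finite critical values. By the Riemann existence theorem and Proposition \ref{prop:hurwitz}, $\cH^\circ$ is the covering space of the configuration space of $n$ points in $\mathbb C$ with group $L^p$. The forgetful map $\cH^\circ\to\cM$ induces $\lambda$.

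The space $\cH$ is a complex manifold. Local coordinates are the coefficients of the deformations $z^k+c_{k-2}z^{k-2}+\dots+c_0$ of the critical points of $f$. The complement of $\cH^\circ$ is a hypersurface. At a generic point of it, either one critical point has $k=3$, or two simple critical points have the same value. The corresponding meridians are the braids of moves C and N. Therefore
\begin{equation}\label{eq:pi1}
\pi_1(\cH)=L^p/\langle\text{moves C and N}\rangle .
\end{equation}

\begin{lemma}[Bianchi \cite{Bia23}]\label{lem:RR}
If $m\leq d$, then $\lambda$ is onto and $K=K_0$.
\end{lemma}

\begin{proof}
The divisor $E=\sum(d_i-1)Q_i$ has degree $d-r\geq2g-1$, so $H^1(Z,\mathcal O(E))=0$. Hence the prescribed leading terms are always realized, and $\cH\to\cM$ is a bundle of affine spaces modeled on $H^0(Z,\mathcal O(E))$. Now apply (\ref{eq:pi1}). (For $m=0$, the group $\MCG(\Sigma)$ is trivial and $\cH$ is the affine space of monic centered polynomials.)
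\end{proof}

\begin{lemma}\label{lem:genus2}
If $d=3$, $g=2$ and $r=1$, then $K=K_0$.
\end{lemma}

\begin{proof}
A genus 2 surface has a function with a triple pole at $Q$ and no other pole exactly when $Q$ is not a Weierstrass point. The function is then determined up to a constant by its leading term. So $\cH$ is an affine line bundle over $\cM\setminus\mathcal W$, where $\mathcal W$ is the smooth connected hypersurface on which $Q$ is a Weierstrass point. The kernel of $\pi_1(\cH)\to\pi_1(\cM)$ is therefore normally generated by one meridian of $\mathcal W$. We compute its braid.

Let $Z$ be the curve $y^2=h(x)$, where $h$ is a monic quintic with distinct roots. Choose a coordinate $z$ at infinity with $x=z^{-2}$ and $y=z^{-5}(1+O(z^2))$, and let $Q_t$ be the point $z=t$. The disk $t\mapsto(Z,Q_t,\partial_z)$ meets $\mathcal W$ transversely at $t=0$. Let
\[ q_t(x)=t^{-5}\big(a_0+a_1t^2x+a_2t^4x^2\big) \]
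be the quadratic Taylor polynomial, at $x=t^{-2}$, of the branch of $y$ through $Q_t$. As $t\to0$, the coefficients $(a_0,a_1,a_2)$ tend to $(\frac38,-\frac54,\frac{15}8)$, their values for $y=x^{5/2}$. Put
\[ F_t=8a_0t^{-2}-8t^3\,\frac{y+q_t(x)}{(1-t^2x)^3}. \]
The numerator vanishes to third order at the conjugate of $Q_t$, so the only pole of $F_t$ is a triple pole at $Q_t$.

Since $8(a_1+3a_0)\to-1$, we have $F_t\to x$ on compact subsets of $Z\setminus\{\infty\}$. In the coordinate $w=t/z$,
\[ t^2F_t\ \longrightarrow\ 3-\frac{3-10w^2+15w^4+8w^5}{(1-w^2)^3}=\frac{w^2(1-3w)}{(1-w)^3}. \]
This limit has a critical point at $w=\frac14$, with value $\frac1{27}$. So five critical values of $F_t$ tend to the roots of $h$, and the sixth is asymptotic to $1/(27t^2)$. The first five have the same color, since $x$ has degree 2, and the sixth has a different color by connectedness.

The leading term of $F_t$ at $Q_t$ is $\kappa(t)(z-t)^{-3}$ with $\kappa(t)\sim-2t$. Thus $F_t/\kappa(t)$ lies in $\cH^\circ$ and lifts the meridian. Five of its critical values are asymptotically the roots of $h$ multiplied by $-1/(2t)$, and the sixth is asymptotic to $-1/(54t^3)$. As $t$ circles the origin clockwise, the cluster of five turns once and the distant point turns three times. The resulting braid is $(x_0x_1x_2x_3x_4)^{18}(x_1x_2x_3x_4)^{-10}$, which is made trivial by W.
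\end{proof}

\subsubsection{A complex of ordered arcs}\label{pf:complex}

Let $\cB$ be the complex of nonseparating systems of arcs from $*_1$ to $\{*_2,\dots,*_d\}$. It is $(m-2)$-connected by Proposition \ref{prop:harer}. The \emph{type} of an arc is the index of its other endpoint. A \emph{bad pair} consists of two arcs of the same type whose orders at the two endpoints are opposite. The ordered systems are those without bad pairs, and they form a subcomplex $\cB^+$. For two marked points this is the complex studied in \cite{HVW22}. We need a third marked point to get simple connectivity in low genus.

\begin{lemma}\label{lem:complex}
If $m\geq3$, then $\cB^+$ is connected. Suppose that $m\geq5$ and that, in the case $d=3$ and $r=2$, the point $*_1$ is alone on its boundary circle. Then $\cB^+$ is simply connected.
\end{lemma}

\begin{proof}
Call a simplex \emph{bad} if each of its vertices belongs to a bad pair in it. For a bad simplex $\sigma$, let $G_\sigma$ consist of the simplices $\tau$ in the link of $\sigma$ such that no bad pair in $\sigma\cup\tau$ involves a vertex of $\tau$. We use the standard link argument \cite[\S2.1]{HV17}. For connectivity, it suffices that $G_\sigma$ is nonempty for bad edges. For simple connectivity, it suffices that $G_\sigma$ is connected for bad edges and nonempty for bad triangles.

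Let $\tau$ be a simplex of $\cB$ with $k$ arcs that omits at least one type. Each boundary circle of the cut surface contains a corner at $*_1$ or a marked point of an omitted type. Proposition \ref{prop:harer} gives the following.
\begin{quote}
$(\ast)$ The arcs of omitted types span an $(m-k-2)$-connected subcomplex of the link of $\tau$.
\end{quote}
A bad edge or triangle uses only one type, so $(\ast)$ gives both nonemptiness statements.

It remains to show that $G_\sigma$ is connected when $m\geq5$ and $\sigma=\{\gamma,\delta\}$ is a bad edge, say of type 2.

Suppose $d\geq4$. By $(\ast)$, every vertex of $G_\sigma$ of type 2 is adjacent in $G_\sigma$ to one of another type, and the vertices of other types span a connected subcomplex of the link. An edge of this subcomplex that is not in $G_\sigma$ is a bad pair $\{\epsilon,\epsilon'\}$. The four arcs $\gamma,\delta,\epsilon,\epsilon'$ omit a type, and $m-4\geq1$. So $(\ast)$ gives a common neighbor of $\epsilon$ and $\epsilon'$ in $G_\sigma$.

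Now suppose $d=3$. Let $\Sigma'$ be $\Sigma$ cut along $\sigma$. The corners between $\gamma$ and $\delta$ lie on a boundary circle $c$ of $\Sigma'$ made of one side of each arc. Call an arc of type 3 in the link of $\sigma$ \emph{inner} if it starts between $\gamma$ and $\delta$, and \emph{outer} otherwise.

\smallskip
\emph{Claim. An inner arc and an outer arc that are adjacent in the link of $\sigma$ lie in the same component of $G_\sigma$.}

We may assume that they form a bad pair. The four arcs $e_1<e_2<e_3<e_4$ at $*_1$ then alternate in type, with $e_3<e_1$ and $e_4<e_2$ at their other ends. Apply the tracing rule of Section \ref{bg:arcs} from the three first corners. The three paths run along
\[ e_1;\qquad e_4;\qquad e_3,e_4,e_2,e_3,e_1,e_2 \]
before returning to $\partial\Sigma$. They use all eight sides, so every boundary circle of the surface cut along the four arcs contains a first corner. This surface has first Betti number $m-4\geq1$. By Proposition \ref{prop:harer}, it contains a nonseparating arc from the first corner at $*_1$ to the first corner at $*_2$ or $*_3$. That arc is in no bad pair, so it is a common neighbor in $G_\sigma$. This proves the claim.

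\smallskip
The surface $\Sigma'$ has at most three boundary circles. This is clear if $r=1$. If $r\geq2$, then $\gamma$ joins different boundary circles by hypothesis, so the two cuts leave at most $r$ circles. Since $b_1(\Sigma')\geq3$, the genus of $\Sigma'$ is positive. By Proposition \ref{prop:harer} with $r'=2$, the inner arcs span a connected subcomplex of the link.

If two inner arcs form a bad pair, then the corner between them at $*_3$ lies on a circle made of one side of each. An arc from the first corner at $*_1$ to this corner joins different boundary circles, so it is nonseparating. It is an outer arc adjacent to both. By the claim, all inner arcs lie in one component of $G_\sigma$.

Finally, any other vertex $\zeta$ of $G_\sigma$ misses $c$. So $\Sigma'$ cut along $\zeta$ contains a nonseparating arc from the corner at $*_1$ on $c$ to a corner at $*_3$. This inner arc is adjacent to $\zeta$ in $G_\sigma$ if $\zeta$ has type 2. If $\zeta$ is outer, the claim applies.
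\end{proof}

\subsubsection{The lifting homomorphism}\label{pf:onto}

Let $\cY=\cY(D)$ be the following complex. A simplex is a subset of a Hurwitz system whose colors all move the symbol 1 and whose lift is nonseparating. The group $L^p$ acts on $\cY$, preserving the order of the vertices in each simplex. Lifting arcs gives a $\lambda$-equivariant map $\cY\to\cB^+$.

\begin{lemma}\label{lem:onto}
The homomorphism $\lambda$ is onto, and $\cY/K=\cB^+$.
\end{lemma}

\begin{proof}
We prove surjectivity by induction on $m$. By Lemma \ref{lem:RR} we may assume $m\geq4$.

First, every vertex of $\cB^+$ is the lift of a Hurwitz arc. Some vertex is, by Lemma \ref{lem:realize}. Suppose $\delta$ is adjacent to $\tilde\alpha$ and comes after it. Then $\delta$ joins two marked points of the cover of $D_\alpha$, so it is a lift by Lemma \ref{lem:realize} and surjectivity for $D_\alpha$. If $\delta$ comes before $\tilde\alpha$, use the mirror image of this argument. Since $\cB^+$ is connected, all vertices are lifts.

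Now let $\varphi\in\MCG(\Sigma)$, let $\alpha$ be a vertex of $\cY$, and write $\varphi(\tilde\alpha)=\tilde\alpha'$. The arcs $\alpha$ and $\alpha'$ have the same color. By Proposition \ref{prop:hurwitz}, applied to $D_\alpha$ and $D_{\alpha'}$, they begin Hurwitz systems with the same colors. So some liftable braid takes $\alpha$ to $\alpha'$, and we may assume that $\varphi$ fixes $\tilde\alpha$. Then $\varphi$ is the lift of a braid in $D_\alpha$, by induction.

By surjectivity and Lemma \ref{lem:realize}, every simplex of $\cB^+$ is the lift of a simplex of $\cY$. If two simplices of $\cY$ have the same lift, then as above some $\beta\in L^p$ takes one to the other. The class $\lambda(\beta)$ fixes the lifted arcs. By surjectivity for the cut disk, we can correct $\beta$ by a braid in that disk so that $\beta\in K$.
\end{proof}

\subsubsection{The kernel}\label{pf:kernel}

\begin{lemma}\label{lem:conn}
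If $m\geq3$, then $\cY/K_0$ is connected.
\end{lemma}

\begin{proof}
For $m=3$ we have $\cY/K_0=\cY/K=\cB^+$, which is connected. Let $m\geq4$, and define $\cY'$ like $\cY$ but with no condition on the colors.

The complex $\cY'$ is connected. Indeed, the lifts of a Hurwitz system span the $m$-dimensional space $H_1(\Sigma,\partial\Sigma;\F_2)$. The vertices of $\cY'$ in the system are the arcs with nonzero class, and two are adjacent when their classes are independent. So they span a connected subcomplex. Two systems related by an elementary change share $n-1$ arcs, and hence share a vertex.

For a vertex $\alpha$ of $\cY'$, the complex $\cY(D_\alpha)$ maps into $\cY$. By induction, its image lies in a single component $c(\alpha)$ of $\cY/K_0$. If $\alpha\in\cY$, then $\alpha$ is adjacent to every vertex of $\cY(D_\alpha)$, so it lies in $c(\alpha)$.

Let $\alpha,\alpha'$ be adjacent in $\cY'$. The disk cut along both has a cover with first Betti number $m-2\geq1$. Its complex $\cY$ is therefore nonempty, by Proposition \ref{prop:harer} and Lemma \ref{lem:onto}. It maps into both $\cY(D_\alpha)$ and $\cY(D_{\alpha'})$, so $c(\alpha)=c(\alpha')$. Thus $c$ is constant.
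\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braids}]
Surjectivity is Lemma \ref{lem:onto}. We prove $K=K_0$ by induction on $m$. Lemmas \ref{lem:RR} and \ref{lem:genus2} cover all cases with $m\leq4$ except the excluded one. Let $m\geq5$, and number the sheets as required in Lemma \ref{lem:complex}.

The cover of $D_\alpha$ is never the excluded surface when $\alpha$ is a vertex of $\cY$. This needs checking only for $d=3$ and $m=5$. There $g=r=2$ and $\tilde\alpha$ joins the two boundary circles, so the cut surface has genus 2.

An element of $K$ that fixes $\alpha$ is a braid in $D_\alpha$ with trivial lift. By induction it lies in $K_0$. Hence $K/K_0$ acts freely on $\cY/K_0$, and
\[ \cY/K_0\longrightarrow\cY/K=\cB^+ \]
is a covering with deck group $K/K_0$. The total space is connected by Lemma \ref{lem:conn}, and the base is simply connected by Lemma \ref{lem:complex}. So $K=K_0$.
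\end{proof}

\subsubsection{Homeomorphisms of handlebodies}\label{pf:handle}

Let $T\subset B^3$ be a colored trivial tangle with connected cover $V$, a handlebody of genus $g\geq2$. It has $g+d-1$ arcs. Write $\partial B^3=D\cup D'$, where $D'$ is a disk that misses $T$. Then $\partial V$ is the union of the cover $\Sigma$ of $D$ and $d$ disks, which we call \emph{spots}.

A \emph{presentation} of $T$ is a homeomorphism, fixed on $D'$, from $T$ to the standard row of plat arcs. It assigns a color and a bridge disk to each arc. We can change a presentation by exchanging neighboring arcs, or by passing one arc through another, which conjugates its color.

These operations relate any two connected sequences of colors of the same length, as in \cite[Lemma 3.1]{Muk25}. To see this, view the colors as edges of a graph on $\{1,\dots,d\}$, so that conjugation slides one edge along another. Slide a spanning tree to the star centered at 1, and then slide each remaining edge to $(1\,2)$.

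\begin{lemma}\label{lem:handle}
Suppose $\varphi\in\MCG(\Sigma)$, extended by the identity on the spots, extends over $V$. Then $\varphi=\lambda(\psi|_D)$ for some homeomorphism $\psi$ of $(B^3,T)$ that fixes $D'$ and preserves the coloring.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the group of all classes $\lambda(\psi|_D)$. We produce elements of $\mathcal E$ as follows.

Suppose that in some presentation exactly $e\in\{1,2\}$ colors move the symbol $k$, and the other colors connect the other $d-1$ symbols. Shrink these $e$ arcs until they are very small. Deleting them leaves a tangle $T'$ covered by a connected handlebody $V'$ and a ball, the $k$-th sheet. Each small arc contributes a 1-handle from this ball to $V'$.

Consider any motion of the $e$ feet in $\partial V'$, away from the spots, that returns the set of feet to itself. After a perturbation, it projects to a motion of $e$ distinct points in $D\setminus T'$. Dragging the small arcs along this motion gives a homeomorphism $\psi$ of $(B^3,T)$. The feet return to their positions, so $\psi$ preserves the coloring, and on $V'$ its lift is the given slide of the feet. Also, a half turn of a small arc lifts to the twist about the meridian of its handle.

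First take $e=1$, which is possible for every $k$. The part of $\Sigma$ in the $k$-th sheet is an annulus. So $\mathcal E$ contains the twist about the $k$-th boundary circle, and the pushes of that circle along all loops. By the Birman exact sequence \cite[\S4.2]{FM12}, these classes generate the kernel of $\MCG(\Sigma)\to\MCG(\partial V)$ as $k$ varies. It remains to show that $\mathcal E$ maps onto the handlebody group of $V$, and we now ignore the spots.

Choose a presentation whose first $d-1$ colors are connected and whose last $g$ colors are $(1\,2)$. The last $g$ bridge disks lift to disks $E_1,\dots,E_g$ that cut $V$ into a ball. Fix $i$. Keeping the arc of $E_i$ and its bridge disk, change the presentation of the other arcs so that exactly one of them moves the symbol 1. Then $e=2$, and the first sheet with its two handles is a single 1-handle attached to $V'$, with cocore $E_i$. So we realize the twist about $E_i$ and all slides of the feet of this handle, including those that exchange the feet. Exchanging two neighboring arcs among the last $g$ swaps $E_i$ with $E_{i+1}$ and preserves the other disks.

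By Suzuki \cite{Suz77}, the handlebody group is generated by handle slides and by homeomorphisms that preserve $E_1\cup\dots\cup E_g$. After composing with realized classes, a homeomorphism of the second kind preserves each $E_i$ and its sides. It is then a framed pure braid of the $2g$ feet on a sphere, which is a product of twists and slides of single feet.
\end{proof}

\subsubsection{Equivalence of Heegaard splittings}\label{pf:heegaard}

\begin{proof}[Proof of Theorem \ref{thm:links}]
The basic moves preserve the oriented cover. Conversely, suppose the covers $M_1$ and $M_2$ are orientation-preservingly homeomorphic. Put each $L_i$ in bridge position with respect to the equator $D\cup D'$, where $D'$ misses both links. The two trivial tangles $T_i^\pm$ lift to a Heegaard splitting $M_i=V_i^+\cup V_i^-$. Perturbing a strand to add one bridge stabilizes this splitting. By the Reidemeister--Singer theorem, we may assume that both splittings have the same genus $g\geq2$, and that an orientation-preserving homeomorphism $h:M_1\to M_2$ takes $V_1^\pm$ to $V_2^\pm$.

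Isotope $h$ so that it takes the $k$-th spot to the $k$-th spot for each $k$, compatibly with the projections to $D'$. By Proposition \ref{prop:hurwitz} and the surjectivity of $\lambda$, the restriction of $h$ to the cover of $D$ is isotopic to the lift of a homeomorphism of $D$. We realize that homeomorphism by an isotopy of $L_1$. Now both links meet $D$ in the same colored points, and $h$ is the identity on the common cover $\Sigma$.

Fix a sign and drop it from the notation. The tangles $T_1$ and $T_2$ have presentations with the same colors. This gives a color-preserving homeomorphism $\psi:(B^3,T_1)\to(B^3,T_2)$ that fixes $D'$. The braid $\beta=\psi|_D$ is liftable. If $\tilde\psi$ is the lift of $\psi$, then $h^{-1}\tilde\psi$ extends $\lambda(\beta)$ over $V_1$. By Lemma \ref{lem:handle}, we may precompose $\psi$ with a symmetry of $T_1$ so that $\lambda(\beta)=1$.

A homeomorphism of $B^3$ is determined up to isotopy by its restriction to the boundary. So $T_2$ is isotopic, relative to the boundary, to $T_1$ with the braid $\beta$ inserted in a collar. Doing this for both signs, we obtain $L_2$ from a plat presentation of $L_1$ by inserting an element of $K$ into its braid. Since $g\geq2$, Theorem \ref{thm:braids} removes this element by braid isotopy and basic moves.
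\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{pf:sharp}

Montesinos \cite{Mon85} showed that C is insufficient on $\#^4\,S^1\times S^2$ by using the fact that $T^4$ is not a 3-fold branched cover of $S^4$ \cite{BE78}. We follow his construction, and refine the cup product obstruction so that it survives the moves.

Write $T^4$ as the union of a 2-handlebody and $\natural^4\,S^1\times B^3$. By \cite{Mon78}, each piece is a simple 3-fold cover of $B^4$ branched over a ribbon surface. On the equator of $S^4$ this gives two colored links with cover $M=\#^4\,S^1\times S^2$. Suppose they are related by moves of rank at most 3.

Let the $j$-th move take place in a ball with cover $V_j$, and let $J$ be an interval. The trace of the move is a branched cover of $S^3\times I$ minus a 4-ball $U_j$, with total space $M\times I$ minus $V_j\times J$. Insert these traces between the two pieces. Every diffeomorphism of $M$ extends over $\natural^4\,S^1\times B^3$ \cite{LP72}, so we obtain a 3-fold branched cover
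\[ p:\ T^4\setminus\bigsqcup_j\operatorname{int}(V_j\times J)\ \longrightarrow\ S^4\setminus\bigsqcup_j\operatorname{int}U_j . \]
Triangulate so that $p$ is simplicial. We use piecewise polynomial differential forms. Their pushforward $p_*$ is defined on each simplex by summing over its three lifts, counted with multiplicity.

Let $a_1,\dots,a_4$ be closed 1-forms representing a basis of $H^1(T^4;\R)$. Put $u=\sum a_i\otimes e_i$, a form with values in $\Lambda^*\R^4$. It has even total degree, so it is central, and $\int_{T^4}u^4\neq0$. Since $b_1(V_j)\leq3$, we can add an exact form so that on each $V_j\times J$, the form $u$ takes values in a 3-dimensional subspace $E_j\subset\R^4$. In particular $u^4=0$ there.

Let $P_k=p_*(u^k)$. On $\partial U_j$ it takes values in $\Lambda^kE_j$. It is exact there for $k=1,2$, and also for $k=3$, because $\int_{\partial(V_j\times J)}u^3=0$. So $P_1,P_2,P_3$ extend to closed forms on $S^4$, with values in $\Lambda^kE_j$ on $U_j$. Outside the $U_j$, Newton's identity for three commuting variables gives
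\[ 6P_4=P_1^4-6P_1^2P_2+3P_2^2+8P_1P_3 . \]
The right side is exact on $S^4$, and it vanishes on each $U_j$ because $\Lambda^4E_j=0$. Hence $\int_{T^4}u^4=\int P_4=0$, a contradiction.

Finally, a move between braids on $n\leq5$ strands with connected coloring has rank $n-2\leq3$. Otherwise all strands have the same color, and two such braids with the same lift are isotopic by the Birman--Hilden theorem \cite[\S9.4]{FM12}. \qed

\subsection{Proof of Theorem \ref{thm:nodes} and Corollary \ref{cor:sym}}\label{pf:nodes}

Let $F\subset S^4$ be the branch surface, and orient $S^4$ so that the cover preserves orientation. The monodromy is transitive and generated by transpositions, so it is onto $S_4$. Since $X$ is a manifold, the two colors at each double point are disjoint. The Galois closure $Y$ is therefore a closed oriented 4-manifold with an action of $S_4$. The nontrivial point stabilizers are conjugate to $\langle(1\,2)\rangle$ or $\langle(1\,2),(3\,4)\rangle$, and $X=Y/S_3$.

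Let $D_4$ be the stabilizer of the partition $\{12\,|\,34\}$, and let $R=Y/D_4$. This 3-fold cover of $S^4$ is the classical cubic resolvent, used for algebraic curves by Recillas \cite{Rec74}. It is a rational homology manifold with $H^*(R;\R)=H^*(Y;\R)^{D_4}$. We bound $b_2^+(R)$ from both sides.

\begin{lemma}\label{lem:chi}
$\chi(R)=\chi(X)-2+\nu$ and $\sigma(R)=\sigma(X)$.
\end{lemma}

\begin{proof}
Consider the conjugacy classes of $1$, $(1\,2)$, $(1\,2)(3\,4)$, $(1\,2\,3)$, $(1\,2\,3\,4)$. On them, the permutation characters of $S_4/S_3$ and $S_4/D_4$ are $(4,2,0,1,0)$ and $(3,1,3,0,1)$. The first, minus the second, minus the trivial character, is $(0,0,-4,0,-2)$. Let $\Phi$ be the equivariant Euler characteristic or the equivariant signature of $Y$. Taking the inner product with $\Phi$ shows that the corresponding ordinary invariant $\phi$ satisfies
\[ \phi(X)-\phi(R)-\phi(S^4)=-\tfrac12\Big(\Phi\big((1\,2)(3\,4)\big)+\Phi\big((1\,2\,3\,4)\big)\Big). \]
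The 4-cycle acts freely, so it contributes zero in both cases. The involution $(1\,2)(3\,4)$ has $2\nu$ isolated fixed points, two over each double point. So its Lefschetz number is $2\nu$, and its signature is zero by the $G$-signature theorem \cite{AS68}.
\end{proof}

\begin{lemma}\label{lem:mod2}
$b_1(R;\F_2)\leq b_1(X;\F_2)+1$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(S^4\setminus F)$. Let $M_4$ and $M_3$ be the permutation modules over $\F_2$ on the four symbols and on their three partitions into pairs. Let $Z_k$ be the space of cocycles $c:\pi\to M_k$ with $c(\mu)\in(\mu-1)M_k$ for every meridian $\mu$. It contains the coboundaries, which have dimension $k-1$. By Shapiro's lemma, the quotient consists of the classes in $H^1$ of the unbranched $k$-fold cover that vanish on all lifted meridians. For $k=4$ this is $H^1(X;\F_2)$, and for $k=3$ it contains $H^1(R;\F_2)$. So
\[ \dim Z_4=b_1(X;\F_2)+3,\qquad \dim Z_3\geq b_1(R;\F_2)+2 . \]

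Meridians generate $\pi$, so these cocycles take values in the submodules $M_k^0$ of vectors with sum zero. There is an equivariant map $M_4^0\to M_3^0$ that sends $e_i+e_j$ to the sum of the two partitions separating $i$ from $j$. It takes the line $(\mu-1)M_4$ isomorphically to the line $(\mu-1)M_3$. It suffices to show that the induced map $Z_4\to Z_3$ is onto.

A generic height function on $F$ gives a Wirtinger presentation of $\pi$. The minima give meridians $\mu_i$ as generators, and the saddles and double points give relations of the form $w\mu_iw^{-1}=\mu_j^{\pm1}$. Let $\mathcal Q\subset M_4^0\rtimes\pi$ be the set of pairs $(v,\mu)$ with $\mu$ a meridian and $v\in(\mu-1)M_4$. It is closed under conjugation and inversion, and it maps injectively to $M_3^0\rtimes\pi$.

Given $c\in Z_3$, lift each $(c(\mu_i),\mu_i)$ to $\mathcal Q$. The two sides of each relation then become elements of $\mathcal Q$ with the same image, so they are equal. The lifts therefore define a cocycle in $Z_4$ that maps to $c$.
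\end{proof}

\begin{lemma}\label{lem:cup}
$b_2^+(R)\geq c^-(X)$.
\end{lemma}

\begin{proof}
We use real coefficients. For $a\in H^1(X)$, let $a^{(1)},\dots,a^{(4)}\in H^1(Y)$ be its pullbacks under the four projections $Y\to X$. Their sum comes from $H^1(S^4)=0$. So $\hat a=a^{(1)}+a^{(2)}$ equals $-(a^{(3)}+a^{(4)})$, and $D_4$ acts on all the classes $\hat a$ by the same sign. Thus $a\wedge b\mapsto\hat a\hat b$ is a linear map $\Lambda^2H^1(X)\to H^2(R)$.

Given $a_1,\dots,a_4\in H^1(X)$, put $u_i=\sum_k a_k^{(i)}\otimes e_k\in H^*(Y)\otimes\Lambda^*\R^4$. These four elements commute. Their power sums $P_1,P_2,P_3$ vanish, since they come from $S^4$. Hence $\sum_{i,j}(u_i+u_j)^4=8P_4$. The terms with $i=j$ contribute $16P_4$, so
\[ \sum_{i\neq j}(u_i+u_j)^4=-8P_4 . \]
Integrating over $Y$ and using the symmetry gives $12\int_Y(u_1+u_2)^4=-32\int_Yu_1^4$. The maps $Y\to R$ and $Y\to X$ have degrees 8 and 6, so
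\[ \int_R\hat a_1\hat a_2\hat a_3\hat a_4=-2\int_Xa_1a_2a_3a_4 . \]
Therefore a subspace of $\Lambda^2H^1(X)$ on which the intersection form of $X$ is negative definite maps injectively to a positive definite subspace of $H^2(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
Since $H_1(X;\mathbb Z)$ has no 2-torsion, Lemma \ref{lem:mod2} gives $b_1(R)\leq b_1(X)+1$. Both $X$ and $R$ satisfy $b_2^+=\frac12(\chi+\sigma)-1+b_1$. By Lemmas \ref{lem:cup} and \ref{lem:chi},
\[ c^-(X)\leq b_2^+(R)=b_2^+(X)+\frac\nu2-1+b_1(R)-b_1(X)\leq b_2^+(X)+\frac\nu2 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
By Macdonald \cite{Mac62}, the complex surface $X=\Sym^2\Sigma_g$ has $H_1(X;\mathbb Z)=\mathbb Z^{2g}$ and geometric genus $\binom g2$, and $\Lambda^2H^1(X;\R)$ embeds in $H^2(X;\R)$ with codimension one. Hence $b_2=2g^2-g+1$, $b_2^+=g^2-g+1$ and $b_2^-=g^2$. It follows that $c^-(X)\geq g^2-1$, and Theorem \ref{thm:nodes} gives $\nu\geq2(g-2)$.
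\end{proof}

To obtain the consequence for covering moves, split $\Sym^2\Sigma_3$ into two pieces as in Section \ref{pf:sharp}, and add a trivial fourth sheet to each piece. The two boundary links have degree 4 and the same cover $M$. If they were joined by an embedded colored surface in $S^3\times I$ with cover $M\times I$, gluing would contradict Corollary \ref{cor:sym}.

\end{document}
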